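\documentclass[a4paper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\psl}{\operatorname{PSL}_2\R}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\title[Geometrizing Deroin--Tholozan representations]{Geometrizing Deroin--Tholozan representations with overlapping triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fenyes and Maret's theorem that hamantash assemblies, which are hyperbolic cone spheres glued from doubled triangles, realize all Deroin--Tholozan (DT) representations as holonomies.

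The idea is to make consecutive triangles in the triangle chain of a DT representation meet, and to glue their doubles right where they lie in the hyperbolic plane. The holonomy can then be read from a single chart. The chain itself comes from one inequality on the circle at infinity.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and results}
The double of a hyperbolic triangle is a sphere with three cone points, and its holonomy is generated by rotations about the triangle's vertices. \emph{Deroin--Tholozan} (DT) representations (Section~\ref{sec:dt}) extend this example to spheres with any number of punctures. They fill out compact components of relative $\psl$ character varieties, found by Benedetto and Goldman for four punctures~\cite{BG99} and by Deroin and Tholozan in general~\cite{DT19}. Deroin and Tholozan used uniformization of cone metrics to show that all of them are holonomies of hyperbolic cone spheres. Fenyes and Maret then made the spheres explicit, by slitting doubled triangles and gluing them into \emph{hamantash assemblies} (Section~\ref{sec:assemblies}). We'll give a simpler proof of their main result~\cite[Corollary~3]{FM23}.

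\begin{thmx}[Corollary~\ref{cor:main}]\label{thm:A}
Let $\rho$ be a DT representation. There's a hamantash assembly whose realization has holonomy $\rho$. It can be chosen chained and non-degenerate, with all of its slits in northern hemispheres.
\end{thmx}

Like Fenyes and Maret, we take the triangles from Maret's \emph{triangle chain} of $\rho$~\cite{Mar24}, which depends on a presentation of the fundamental group. They move consecutive triangles apart. To find the holonomy of the resulting assembly, they mark it with a ribbon graph, unfold it into a net, and compare the net with the chain in action-angle coordinates. We move consecutive triangles together instead, until they share a segment, and we cut the slits along the shared segments. The inclusions of the triangles into the hyperbolic plane $\HH$ then merge into one chart, defined on a disk that reaches every puncture. In this chart, the holonomy is $\rho$ by inspection (Theorem~\ref{thm:gluing}). The ribbon graph, the net and the coordinates are no longer needed.

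What's left is to find a good chain. The second half of the next statement is the one proven in~\cite[Propositions~2--4]{FM23}. We don't use it, but it comes at no extra cost.

\begin{thmx}[Propositions~\ref{prop:half-twist}--\ref{prop:dehn} and Remark~\ref{rem:apart}]\label{thm:B}
Each DT representation has a chain of non-degenerate triangles in which consecutive triangles share a segment. It also has one in which consecutive triangles have disjoint interiors.
\end{thmx}

In~\cite{FM23}, degenerate triangles are avoided by winning a coloring game with backtracking, and then rebuilding the generators by induction. We'll see that a single half twist repairs any degenerate triangle that has a non-degenerate neighbor. The earlier proof also imports two facts from~\cite{DT19, Mar24}, where they're established using the volume of a representation: pants curves have elliptic images, and the triangles in a chain are all oriented alike. We'll prove both directly. Apart from textbook plane geometry and surface topology, the only result we quote is the uniqueness of the compact component, which is built into the definition of a DT representation.

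We don't revisit the parts of~\cite{FM23} that use assemblies as coordinates on the space of cone structures.

\subsection{Structure of the paper}
Section~\ref{sec:background} collects the definitions. In Section~\ref{sec:chains}, we show that a DT representation winds once around the circle at infinity, and we deduce the shape of its triangle chains. In Section~\ref{sec:realizing}, we turn a good chain into a cone sphere (Section~\ref{sec:gluing}), find a good chain (Section~\ref{sec:finding}), and conclude.

\subsection{Acknowledgments}
Several of our ingredients are borrowed. Hamantash assemblies come from~\cite{FM23}, and triangle chains from~\cite{DT19, Mar24}. The Dehn twist argument in Proposition~\ref{prop:dehn} is that of~\cite[Proposition~4]{FM23}, aimed at the opposite half of the circle. The winding number is a form of Deroin and Tholozan's relative Euler class. Their study of the pair of pants~\cite[\S 1]{DT19} already uses inequalities between lifts, in the tradition of Milnor and Wood, and it contains the classical Lemma~\ref{lem:triangle}. The strategy of repairing a bad pair of pants with the help of a good neighbor appears, for closed surfaces and with a different move, in the work of Gu\'eritaud, Kassel and Wolff~\cite[\S 3]{GKW15}.

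\section{Background}\label{sec:background}
\subsection{Review of Deroin--Tholozan representations}\label{sec:dt}
By a \emph{rotation}, we'll mean an elliptic element of $\psl$ other than the identity. It has a unique \emph{center} in $\HH$, and an \emph{angle} in $(0,2\pi)$, measured counterclockwise.

Let $\Sigma$ be an oriented sphere with $n\geq 3$ punctures. Join a base point to the punctures by simple arcs that meet only at the base point, and number the arcs counterclockwise. Let $c_i$ be the loop that follows the $i$th arc, circles its puncture counterclockwise, and comes back. These loops generate $\pi_1\Sigma$, and $c_1\cdots c_n=1$ when we concatenate from left to right. We call them a \emph{geometric presentation}. Cutting along the arcs leaves a disk, so any two geometric presentations, even on different spheres, are matched by an orientation-preserving homeomorphism. The following standard moves are induced by homeomorphisms of $\Sigma$, so they produce new geometric presentations.
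\begin{itemize}
\item The \emph{half twist} at $k$ replaces $(c_k,c_{k+1})$ with $(c_kc_{k+1}c_k^{-1},\,c_k)$.
\item The \emph{Dehn twist} at $k$ replaces $c_j$ with $(c_1\cdots c_k)\,c_j\,(c_1\cdots c_k)^{-1}$ for each $j>k$.
\end{itemize}

Assign an angle $\alpha_p\in(0,2\pi)$ to each puncture $p$. Let $\Rep_\alpha$ be the space of conjugacy classes of representations $\pi_1\Sigma\to\psl$ under which a counterclockwise loop around $p$ becomes a rotation of angle $\alpha_p$. Suppose that
\[
\textstyle\sum_p\alpha_p<2\pi \qquad\text{or}\qquad \sum_p\alpha_p>2\pi(n-1).
\]
Then $\Rep_\alpha$ has exactly one compact connected component, by~\cite{DT19} for existence and~\cite[Corollary~4.17]{Mon16} for uniqueness. The representations in that component are the \emph{DT representations}.

Reversing the orientation of $\Sigma$ leaves the representations alone and replaces $\alpha_p$ with $2\pi-\alpha_p$, exchanging the two cases. From now on, we orient $\Sigma$ so that\footnote{Holonomy is defined with the opposite sign in~\cite{FM23}, which is why that paper works with the other orientation. The cone angles we obtain are the same as theirs.}
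\begin{equation}\label{eq:small}
\textstyle\sum_p\alpha_p<2\pi.
\end{equation}
Given a representation $\rho$ and a geometric presentation, we'll write $g_i=\rho(c_i)$, and we'll denote the center and angle of $g_i$ by $C_i$ and $\alpha_i$.

\subsection{Review of hamantash assemblies}\label{sec:assemblies}
The terminology here is from~\cite[\S\S 4--5]{FM23}. A \emph{samosa} is the oriented cone sphere obtained by doubling a hyperbolic triangle. The two closed copies of the triangle are its \emph{hemispheres}, their common boundary is its \emph{equator}, and the vertices are its \emph{corners}. We can make either hemisphere the \emph{northern} one by choosing a cyclic order on the corners. A \emph{slit} is a geodesic segment in a hemisphere, directed away from the corner where it begins. It may run along the equator.

\begin{defn}
A non-degenerate \emph{hamantash} is a samosa with disjoint slits, none of which ends at a corner, such that
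\begin{itemize}
\item one hemisphere contains all the slits, and
\item the geodesic extension of each slit to the equator misses the other slits.
\end{itemize}
A non-degenerate \emph{hamantash assembly} is a finite set of these hamantashen, with their slits paired up along the edges of a tree. Paired slits must have the same length, and must begin at corners whose cone angles add up to $2\pi$. The assembly is \emph{chained} if the tree is a path. A lone samosa without slits counts as a chained assembly.
\end{defn}

To \emph{realize} an assembly, open up the slits, and sew the right lip of each one isometrically to the left lip of its partner, start to start. The result is an oriented hyperbolic cone sphere $X$. For each pair of slits, the two starting points merge into a smooth point, and the two endpoints merge into a cone point of angle $4\pi$. Let $X'$ be the complement of the un-slit corners in $X$.

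Take an orientation-preserving isometric chart $f$, with values in $\HH$, near a smooth base point of $X$. Continuing $f$ along a loop $\zeta$ that avoids the cone points gives a chart $\operatorname{hol}(\zeta)\circ f$, and this defines the \emph{holonomy} $\operatorname{hol}$. The local model of a cone point gives the following rule.
\begin{itemize}
\item[$(\ast)$] Suppose $\zeta$ follows an arc to a cone point of angle $\theta$, circles it counterclockwise, and comes back. Then $\operatorname{hol}(\zeta)$ turns $\HH$ counterclockwise by $\theta$ about the endpoint of the developed arc.
\end{itemize}
In particular, the points of angle $4\pi$ contribute nothing, so $\operatorname{hol}$ is a representation of $\pi_1X'$. We say $X$ \emph{has holonomy $\rho$} if an orientation-preserving homeomorphism $\Sigma\to X'$ pulls $\operatorname{hol}$ back to $\rho$, for some choice of $f$.

\section{Building triangle chains}\label{sec:chains}
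\subsection{Winding around the circle at infinity}
Use the disk model to identify $\partial\HH$ with $\R/2\pi\Z$. The rotations are exactly the elements of $\psl$ with no fixed point on $\partial\HH$. In other words, $g$ is a rotation if and only if its action on $\partial\HH$ lifts to an increasing homeomorphism $\tilde g$ of $\R$ with
\[
x<\tilde g(x)<x+2\pi\qquad\text{for all }x.
\]
This lift is unique, and it depends continuously on $g$. If $g_1,\ldots,g_n$ are rotations whose product is the identity, then
\[
\tilde g_1\cdots\tilde g_n(x)=x+2\pi w
\]
for some integer $w$, which we'll call the \emph{winding number} of the tuple. It's locally constant, and hence invariant under conjugation. If the rotations have a common center, moving that center to the origin shows that $2\pi w$ is the sum of their angles.

\begin{lem}\label{lem:product}
Suppose $(g_1,\ldots,g_n)$ has winding number $1$. For any indices $i_1<\cdots<i_m$ with $0<m<n$, the product $g=g_{i_1}\cdots g_{i_m}$ is a rotation, and $\tilde g=\tilde g_{i_1}\cdots\tilde g_{i_m}$.
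\end{lem}
\begin{proof}
Each $\tilde g_i$ is increasing and moves every point forward, so
\[
x<\tilde g_{i_1}\cdots\tilde g_{i_m}(x)<\tilde g_1\cdots\tilde g_n(x)=x+2\pi.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:triangle}
Suppose $(a,b,c)$ has winding number $1$. Then the centers $A,B,C$ either all coincide, or form a non-degenerate counterclockwise triangle whose interior angles are half the angles of $a,b,c$. Every non-degenerate counterclockwise triangle arises in this way.
\end{lem}
\begin{proof}
First take any non-degenerate triangle $ABC$, and let $r,s,t$ be the reflections in the lines $AB$, $CA$, $BC$. The triple $(sr,rt,ts)$ has product $1$. Its entries turn $\HH$ about $A,B,C$ by twice the interior angles, in the direction given by the triangle's orientation. Shrink the triangle to the origin of the Klein model by Euclidean dilations. Its angles tend to those of a Euclidean triangle, so the triple tends to three rotations with a common center. Their angles add up to $2\pi$ if $ABC$ is counterclockwise, and to $4\pi$ if it's clockwise. The winding number of $(sr,rt,ts)$ is therefore $1$ or $2$, respectively.

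It remains to see that $(a,b,c)$ has this form unless its centers all coincide. If $A=B$, then $c=(ab)^{-1}$ fixes this point too. Otherwise, let $r$ be the reflection in the line $AB$. Then $s=ar$ and $t=rb$ are reflections in lines through $A$ and $B$, respectively, both different from $AB$. Since $ts=c$ is a rotation, these two lines cross at $C$, which can't lie on $AB$.
\end{proof}

\begin{prop}\label{prop:winding}
For any DT representation and any geometric presentation, $(g_1,\ldots,g_n)$ has winding number $1$.
\end{prop}
\begin{proof}
The classes with winding number $1$ form an open and closed subset $K\subset\Rep_\alpha$. If we show that $K$ is non-empty and compact, then it contains a compact component of $\Rep_\alpha$, which has to be the DT component.

By~\eqref{eq:small}, there's a hyperbolic triangle with angles $\alpha_1/2$, $\alpha_2/2$ and $(\alpha_3+\cdots+\alpha_n)/2$. Take its triple from Lemma~\ref{lem:triangle}, and split the last entry into concentric rotations of angles $\alpha_3,\ldots,\alpha_n$. This gives a point of $K$.

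On $K$, the product $g_1g_j$ is a rotation for each $j\geq 2$, by Lemma~\ref{lem:product}. Hence
\[
\big|\sin\tfrac{\alpha_1}{2}\sin\tfrac{\alpha_j}{2}\cosh d(C_1,C_j)-\cos\tfrac{\alpha_1}{2}\cos\tfrac{\alpha_j}{2}\big|=\tfrac12|\tr(g_1g_j)|<1,
\]
which bounds $d(C_1,C_j)$. After conjugating $C_1$ to the origin, the tuples of centers that represent $K$ form a closed and bounded subset of $\HH^n$. Thus $K$ is compact.
\end{proof}

\subsection{The shape of a chain}\label{sec:shape}
Fix a DT representation $\rho$ and a geometric presentation. By Proposition~\ref{prop:winding} and Lemma~\ref{lem:product}, the partial products
\[
h_k=g_1\cdots g_k=(g_{k+1}\cdots g_n)^{-1},\qquad 1\leq k\leq n-1,
\]
are rotations. Let $B_k$ and $\beta_k$ be the center and angle of $h_k$, so $B_1=C_1$ and $B_{n-1}=C_n$. The \emph{triangle chain} of $\rho$ consists of the closed triangles
\[
T_k=(B_{k-1},C_k,B_k),\qquad 2\leq k\leq n-1.
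\]
Lemma~\ref{lem:product} also shows that $(h_{k-1},g_k,h_k^{-1})$ has winding number $1$. By Lemma~\ref{lem:triangle}, each $T_k$ is either \emph{degenerate}, meaning that it's a single point, or a counterclockwise triangle with interior angles
\begin{equation}\label{eq:angles}
\beta_{k-1}/2,\qquad \alpha_k/2,\qquad \pi-\beta_k/2.
\end{equation}
In particular, when $T_k$ and $T_{k+1}$ are non-degenerate, their angles at $B_k$ add up to $\pi$.

\section{Realizing DT representations}\label{sec:realizing}
\subsection{Gluing triangles where they lie}\label{sec:gluing}
Here's the kind of chain we're looking for.

\begin{defn}\label{defn:linked}
A chain of non-degenerate triangles is \emph{linked at $B_k$} if $T_k\cap T_{k+1}$ contains a segment $\sigma_k$ of positive length that starts at $B_k$ and points toward neither $B_{k-1}$ nor $B_{k+1}$. The chain is \emph{linked} if this holds for all $k\in\{2,\ldots,n-2\}$.
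\end{defn}

\begin{center}
\begin{tikzpicture}[scale=0.85, font=\small]
\coordinate (O) at (0,0);
\coordinate (P) at (10:2.6);
\coordinate (Q) at (110:2.2);
\coordinate (R) at (75:2.7);
\coordinate (S) at (155:2.7);
\filldraw[fill=blue, fill opacity=0.12] (O) -- (P) -- (Q) -- cycle;
\filldraw[fill=orange, fill opacity=0.18] (O) -- (R) -- (S) -- cycle;
\draw[very thick, red] (O) -- (90:1) node[above, inner sep=1pt] {$\sigma_k$};
\node[below] at (O) {$B_k$};
\node[below] at (P) {$B_{k-1}$};
\node[above] at (Q) {$C_k$};
\node[above] at (R) {$C_{k+1}$};
\node[left] at (S) {$B_{k+1}$};
\node at (33:1.25) {$T_k$};
\node at (138:1.55) {$T_{k+1}$};
\begin{scope}[shift={(7.2,1.1)}]
\filldraw[fill=black!5] (0,0) ellipse (3 and 1.2);
\draw[very thick, red] (1,1.13) -- (1,-1.13) node[below] {$e_2$};
\draw[very thick, red] (-1,1.13) -- (-1,-1.13) node[below] {$e_3$};
\draw[dashed] (0,0) -- (3,0) node[right] {$C_1$};
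\draw[dashed] (0,0) -- (2,0.894) node[above] {$C_2$};
\draw[dashed] (0,0) -- (0,1.2) node[above] {$C_3$};
\draw[dashed] (0,0) -- (-2,0.894) node[above] {$C_4$};
\draw[dashed] (0,0) -- (-3,0) node[left] {$C_5$};
\fill (0,0) circle (0.06);
\node at (1.8,-0.5) {$D_2$};
\node at (0,-0.6) {$D_3$};
\node at (-1.8,-0.5) {$D_4$};
\end{scope}
\end{tikzpicture}

{\footnotesize Left: a chain linked at $B_k$. Right: a sketch of the disk $D$ from the proof below, for $n=5$.}
\end{center}

\begin{thm}\label{thm:gluing}
If a triangle chain of $\rho$ is linked, then the doubles of its triangles can be slit to form a chained, non-degenerate hamantash assembly whose realization has holonomy $\rho$. All of the slits lie in northern hemispheres.
\end{thm}
\begin{proof}
Let $S_k$ be the double of $T_k$. Identify one hemisphere with $T_k\subset\HH$, declare it northern, and use it to orient $S_k$. For $2\leq k\leq n-2$, draw $\sigma_k$ on the northern hemispheres of both $S_k$ and $S_{k+1}$, and pair these two slits. By~\eqref{eq:angles}, the cone angles at their starting corners add up to $2\pi$. When $S_k$ has two slits, the chord of $T_k$ that extends $\sigma_k$ misses $B_{k-1}$, and the chord that extends $\sigma_{k-1}$ misses $B_k$. We can therefore shorten the segments $\sigma_k$ until every slit stops before the end of its own chord and avoids the other chord. We now have a hamantash assembly of the required kind. Let $X$ be its realization. The un-slit corners of $X$ are the vertices $C_1,\ldots,C_n$.

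To find the holonomy, let $D_k\subset X$ be the interior of the northern hemisphere of $S_k$, with the slits removed. It's an open disk. Because the triangles are counterclockwise, the sector of $T_k$ between $\sigma_k$ and the side $B_kB_{k-1}$ lies to the right of $\sigma_k$, and the sector of $T_{k+1}$ between $\sigma_k$ and the side $B_kB_{k+1}$ lies to the left. Both sectors have positive angle, by Definition~\ref{defn:linked}. Thus $D_k$ borders the right lip of $\sigma_k$ in $S_k$, and $D_{k+1}$ borders the left lip of $\sigma_k$ in $S_{k+1}$, even if a slit runs along the equator. In $X$, these lips are sewn together by the identity map of $\sigma_k$. Let $e_k$ be the resulting seam, without its endpoints. Then
\[
D=D_2\cup e_2\cup D_3\cup\cdots\cup e_{n-2}\cup D_{n-1}
\]
is an open disk in $X$ with no cone points, and the inclusions $D_k\subset T_k\subset\HH$ combine into an orientation-preserving local isometry $f\colon D\to\HH$.

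Walking counterclockwise around $D_k$, we pass $e_{k-1}$, $C_k$ and $e_k$ in that order, where $e_1$ and $e_{n-1}$ stand for the corners $C_1$ and $C_n$. Walking counterclockwise around $D$, we therefore pass $C_1,\ldots,C_n$ in order. Disjoint arcs in $D$ from a base point to these corners define a geometric presentation $c_1',\ldots,c_n'$ of $\pi_1X'$. The chart $f$ develops the $i$th arc to a path ending at $C_i\in\HH$, and the cone angle at its end is $\alpha_i$. By $(\ast)$, the holonomy of $c_i'$ is the rotation with center $C_i$ and angle $\alpha_i$, which is $\rho(c_i)$. A homeomorphism $\Sigma\to X'$ that sends each $c_i$ to $c_i'$ thus pulls the holonomy back to $\rho$.
\end{proof}

\subsection{Finding a linked chain}\label{sec:finding}
We'll use half twists to make the triangles non-degenerate, and then Dehn twists to link them.

\begin{prop}\label{prop:half-twist}
Every DT representation has a triangle chain without degenerate triangles.
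\end{prop}
\begin{proof}
Choose a geometric presentation with as few degenerate triangles as possible. They can't all be degenerate: the rotations $g_i$ would then have a common center, so their angles would add up to a positive multiple of $2\pi$, against~\eqref{eq:small}. If some triangle is degenerate, we can therefore find $k$ such that exactly one of
\[
T_k=(B_{k-1},C_k,B_k),\qquad T_{k+1}=(B_k,C_{k+1},B_{k+1})
\]
has collapsed to the point $B_k$. Do the half twist at $k$. It changes no partial product except $h_k$, so it only affects these two triangles, which become
\[
T_k'=(B_{k-1},\,g_kC_{k+1},\,B_k'),\qquad T_{k+1}'=(B_k',\,C_k,\,B_{k+1}).
\]
Exactly one of the points $C_k$, $B_{k+1}$ is equal to $B_k$, so they're distinct, and $T_{k+1}'$ is non-degenerate. Similarly, exactly one of $B_{k-1}$, $C_{k+1}$ is the center of $h_k$, so $B_{k-1}\neq h_kC_{k+1}$. Applying $h_{k-1}^{-1}$ gives $B_{k-1}\neq g_kC_{k+1}$, so $T_k'$ is non-degenerate too. This contradicts our choice of presentation.
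\end{proof}

\begin{prop}\label{prop:dehn}
Every DT representation has a linked triangle chain.
\end{prop}
\begin{proof}
Start with the chain from Proposition~\ref{prop:half-twist}, and fix $k\in\{2,\ldots,n-2\}$. The $m$th power of the Dehn twist at $k$ conjugates $g_j$ and $h_j$ by $h_k^m$ for all $j>k$. It thus leaves $T_2,\ldots,T_k$ in place and turns the rest of the chain rigidly about $B_k$, by the angle $m\beta_k$. This has no effect on whether the chain is linked at the other shared vertices, so it's enough to find an $m$ that links it at $B_k$.

In the circle of directions at $B_k$, let $x$ and $y$ be the directions of $C_k$ and $C_{k+1}$. By~\eqref{eq:angles}, the directions that $T_k$ and $T_{k+1}$ allow for $\sigma_k$ form the arcs
\[
I=(x-\pi+\beta_k/2,\;x]\qquad\text{and}\qquad J=[y,\;y+\beta_k/2).
\]
The arc $J+m\beta_k$ meets $I$ exactly when $m\beta_k$ lies in $I-J=(x-y-\pi,\;x-y]$ modulo $2\pi$. But every half-open arc of length $\pi$ contains a multiple of $\beta_k$. Indeed, one of $\pm\beta_k$ is congruent to a number in $(0,\pi]$, and steps of that size can't skip over the arc.
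\end{proof}

\begin{rem}\label{rem:apart}
We could just as well put $m\beta_k$ in the complement of $I-J$, which is another half-open arc of length $\pi$. Then $I$ and $J+m\beta_k$ are disjoint, so $T_k$ and the new $T_{k+1}$ have disjoint interiors. Doing this for each $k$ proves the second half of Theorem~\ref{thm:B}.
\end{rem}

\subsection{Prescribing the holonomy}
We can now prove Theorem~\ref{thm:A}.

\begin{cor}\label{cor:main}
For each DT representation $\rho$, there's a chained, non-degenerate hamantash assembly, with all of its slits in northern hemispheres, whose realization has holonomy $\rho$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:gluing} to the linked chain from Proposition~\ref{prop:dehn}.
\end{proof}

\begin{thebibliography}{GKW15}

\bibitem[BG99]{BG99}
Robert~L. Benedetto and William~M. Goldman, \emph{The topology of the relative character varieties of a quadruply-punctured sphere}, Experiment. Math. \textbf{8} (1999), no.~1, 85--103.

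\bibitem[DT19]{DT19}
Bertrand Deroin and Nicolas Tholozan, \emph{Supra-maximal representations from fundamental groups of punctured spheres to $\operatorname{PSL}(2,\R)$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), no.~5, 1305--1329. Section numbers refer to \texttt{arXiv:1604.00330}.

\bibitem[FM23]{FM23}
Aaron Fenyes and Arnaud Maret, \emph{The geometry of Deroin--Tholozan representations}, 2023, \texttt{arXiv:2312.09199}.

\bibitem[GKW15]{GKW15}
Fran\c{c}ois Gu\'eritaud, Fanny Kassel, and Maxime Wolff, \emph{Compact anti-de Sitter 3-manifolds and folded hyperbolic structures on surfaces}, Pacific J. Math. \textbf{275} (2015), no.~2, 325--359. Section numbers refer to \texttt{arXiv:1311.2804}.

\bibitem[Mar24]{Mar24}
Arnaud Maret, \emph{Action-angle coordinates for surface group representations in genus zero}, J. Symplectic Geom. \textbf{22} (2024), no.~5, 937--999.

\bibitem[Mon16]{Mon16}
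Gabriele Mondello, \emph{Topology of representation spaces of surface groups in $\operatorname{PSL}_2(\R)$ with assigned boundary monodromy and nonzero Euler number}, Pure Appl. Math. Q. \textbf{12} (2016), no.~3, 399--462.

\end{thebibliography}

\end{document}
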